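\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pxx}{\partial_{xx}^2}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\Dm}{D_-}
\newcommand{\Dp}{D_+}
\newcommand{\DT}{D_+^t}
\newcommand{\udx}{u_{\Dx}}
\newcommand{\tu}{\tilde u}
\newcommand{\tq}{\tilde q}
\newcommand{\ta}{\tilde a}
\newcommand{\tP}{\tilde P}
\newcommand{\tF}{\tilde F}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\weak}{\rightharpoonup}
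\newcommand{\weakstar}{\overset{\star}{\rightharpoonup}}

\begin{document}

\title[An explicit Camassa-Holm scheme via relative energy]
{A short convergence proof for an explicit\\ difference scheme for the
Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35G25, 65M06, 65M12}

\keywords{Camassa-Holm equation, dissipative weak solution, finite
difference scheme, relative energy, convergence}

\begin{abstract}
Coclite, Karlsen, and Risebro showed that an explicit upwind scheme for
the Camassa-Holm equation converges, along a subsequence and for
arbitrary $H^1$ data, to a dissipative weak solution. We give a short,
self-contained proof of their theorem. Strong convergence follows from
one Gronwall inequality for one relative energy, whose density is
quadratic for positive slopes and exponential for negative ones. The
argument yields convergence in $H^1$ of the whole space-time strip, and it
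requires only a linear CFL condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the approximation of the Cauchy problem for the
Camassa-Holm equation \cite{CH},
\begin{equation}\label{eq:CH}
  \pt u-\partial_{txx}^3u+3u\px u=2\px u\,\pxx u+u\,\partial_{xxx}^3u
  \qquad\text{in }\Pi:=(0,T)\times\R,
\end{equation}
with data
\begin{equation}\label{eq:data}
  u|_{t=0}=u_0\in H^1(\R),\qquad M:=\norm{u_0}_{H^1(\R)}>0.
\end{equation}
At this level of regularity, \eqref{eq:CH} is understood as the system
\begin{equation}\label{eq:system}
  \pt u+u\px u+\px P=0,\qquad P-\pxx P=u^2+\tfrac12(\px u)^2 .
\end{equation}
Formally, the slope $q=\px u$ then satisfies
\begin{equation}\label{eq:slope}
  \pt q+u\px q=a-\tfrac12q^2,\qquad a:=u^2-P.
\end{equation}

The equation is a model for shallow water waves. The quadratic term in
\eqref{eq:slope} can drive the slope to $-\infty$ in finite time, and a
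solution can be continued past such a time in several ways. Xin and Zhang
\cite{XZ} used vanishing viscosity to construct global \emph{dissipative}
solutions, whose slopes are bounded from above for $t>0$ and whose energy
does not grow. A Lagrangian construction is given in \cite{BC}.
Uniqueness, which plays no role below, is studied in \cite{J,G}.

On the numerical side, Holden and Raynaud \cite{HR} proved convergence of
a difference scheme when $u_0-u_0''$ is a positive measure. General $H^1$
data were treated by Coclite, Karlsen, and Risebro, for a semi-discrete
upwind scheme in \cite{CKR1} and for its explicit version in \cite{CKR2}.
Related schemes for the Hunter-Saxton equation appear in \cite{HKR}. The
main theorem of \cite{CKR2} states that a subsequence of the explicit
approximations converges in $H^1_{\mathrm{loc}}(\Pi)$ to a dissipative
weak solution, provided that
\begin{equation}\label{eq:oldcfl}
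  \Dt<\frac{\Dx^2\log(1+\Dx^\theta)}{CM^2(1+\Dx^2)},\qquad\theta>0.
\end{equation}

The central difficulty is to show that the discrete slopes converge
strongly. In \cite{CKR2} this is reduced to the argument of \cite{XZ}.
There one derives transport inequalities for the weak limits of a family
of truncations of $q^2$, treats the positive and negative parts of $q$
separately, and then removes the truncation. The later proofs in
\cite{CHK,CK,GHKP} follow the same plan, although Coclite and Karlsen
\cite{CK} showed that the positive part can be handled without the upper
bound on $q$.

Our purpose is to give a simpler proof of the theorem of \cite{CKR2}. We
compare the approximations with their weak limit by means of the single
function
\begin{equation}\label{eq:eta}
  \eta(z)=\begin{cases} z^2/2, & z\ge0,\\ e^z-1-z, & z\le 0.\end{cases}
\end{equation}
When \eqref{eq:slope} is renormalized with $\eta$, the second derivative
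of the resulting source is at most a constant times $\eta''$
(Lemma~\ref{lem:eta}). The relative energy built from $\eta$ therefore
satisfies a linear Gronwall inequality, with no splitting by sign and no
truncation to remove. Since this argument involves only integrals over the
whole line, we never pass to the limit in a local renormalized inequality.
Nor do we need time regularity of the discrete pressure, the discrete
Green's function, or an auxiliary truncated scheme, all of which enter the
proof in \cite{CKR2}. The energy estimate, the higher integrability, and
the discrete half of the comparison are three cases of one inequality
(Lemma~\ref{lem:discrete}).

The proof also gives more than the original statement. The convergence
holds in $H^1(\Pi)$, and \eqref{eq:oldcfl} can be relaxed to
$4M\Dt\le\Dx$. Convergence with $\Dt=\mathcal O(\Dx)$ was suggested in
\cite{CKR2} on the basis of experiments.

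Several ingredients are borrowed, although all are proved below. The
discrete slope equation, the cancellation in the energy balance, and the
Riccati recursion of Section~\ref{sec:oleinik} come from \cite{CKR1,CKR2}.
Truncated squares, and the use of renormalization to gain integrability,
are found in \cite{XZ}. The commutator in Lemma~\ref{lem:limit} is that of
DiPerna and Lions \cite{DL}, and the relative entropy method is due to
Dafermos \cite{Da} and DiPerna \cite{Di}. Writing an explicit step as the
mean of a transport step and a source step is a familiar device, see,
e.g., \cite{ZS}. We are not aware of an earlier use of \eqref{eq:eta} for
this equation.

Section~\ref{sec:prelim} contains notation and two elementary lemmas, and
Section~\ref{sec:scheme} states the scheme and the theorem. The a priori
bounds occupy Sections~\ref{sec:energy}--\ref{sec:higher}. We extract a
weak limit in Section~\ref{sec:basic} and complete the proof in
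Section~\ref{sec:strong}.

The letter $C$ stands for constants that depend only on $M$ and $T$, and
$\Dx$ is always taken below a threshold that depends only on $M$ and $T$.

\section{Preliminaries}\label{sec:prelim}

Let $N\Dt=T$, $t^n=n\Dt$, and $x_{j+1/2}=(j+\frac12)\Dx$. Put
$I^n=[t^n,t^{n+1})$, $I_j=[x_{j-1/2},x_{j+1/2})$, and
$\Pi_t=(0,t)\times\R$. We write $z^+=\max\{z,0\}$ and $z^-=\min\{z,0\}$.

A sequence $v_j$ (or $v_{j+1/2}$), $j\in\Z$, is identified with the step
function that takes this value on $I_j$. The symbols $\int$ and
$\norm{\cdot}_p$ denote the integral and the $L^p$ norm over $\R$. Given
such sequences $v^0,\dots,v^N$, we set $\tilde v(t,\cdot)=v^n$ for
$t\in I^n$. Thus a tilde always signals dependence on the mesh. We use
\[
  D_\pm v_j=\pm\frac{v_{j\pm1}-v_j}{\Dx},\qquad
  \DT v^n=\frac{v^{n+1}-v^n}{\Dt},\qquad
  \norm{v}_{h^1}^2=\norm{v}_2^2+\norm{\Dm v}_2^2 .
\]
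For $v\in\ell^2$ we have $2v_j^2\le\sum_i|v_i^2-v_{i-1}^2|$, and the
Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:sobolev}
  \norm{v}_\infty^2\le\tfrac12\norm{v}_{h^1}^2,\qquad
  \abs{v(x)-v(y)}\le\norm{v}_{h^1}\left(\abs{x-y}+\Dx\right)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:elliptic}
For $F\in\ell^1$, the equation $P-\Dm\Dp P=F$ has a unique solution
$P\in\ell^2$, and
\[
  2\norm{P}_\infty^2\le\norm{P}_{h^1}^2=\int PF\le\tfrac12\norm{F}_1^2 .
\]
\end{lemma}

\begin{proof}
The operator $I-\Dm\Dp$ is bounded and symmetric on $\ell^2\supset\ell^1$,
with quadratic form $\norm{\cdot}_{h^1}^2$. Hence it is invertible, and
the equality holds. Both inequalities follow from \eqref{eq:sobolev} and
$\int PF\le\norm{P}_\infty\norm{F}_1$.
\end{proof}

Let $\cB$ be the class of $\beta\in C^1(\R)$ such that
$\beta(0)=\beta'(0)=0$ and $\beta'$ is nondecreasing and $1$-Lipschitz.
For $\beta\in\cB$ define
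\[
  E_\beta[u,q]=\int\left(\tfrac12u^2+\beta(q)\right),\quad
  H_\beta(z)=z\beta(z)-\tfrac12z^2\beta'(z),\quad
  G_\beta(z)=\beta'(z)-z.
\]
Note that $0\le\beta(z)\le z^2/2$ and $\abs{G_\beta(z)}\le\abs z$, and
that $E_\beta$ is convex and of class $C^1$ on $L^2(\R)\times L^2(\R)$.

We make three choices of $\beta$. The first is $z^2/2$, for which
$H_\beta=G_\beta=0$. The second is $\beta_R$, $R>0$, defined by
$\beta_R'(z)=\max\{z,-R\}$. Here
$H_{\beta_R}(z)=-\frac R2z(z+R)\mathbf 1_{\{z<-R\}}$, so
\begin{equation}\label{eq:HR}
  H_{\beta_R}(z)\le-\tfrac R4z^2\,\mathbf 1_{\{z<-2R\}}\le0 .
\end{equation}
The third is the function $\eta$ in \eqref{eq:eta}, for which $\eta'>-1$
and $\eta''(z)=\min\{1,e^z\}$. To state its key property, we write, for
$g$ with Lipschitz derivative,
\begin{equation}\label{eq:taylor}
  g(z|y):=g(z)-g(y)-g'(y)(z-y)
  =(z-y)^2\int_0^1(1-\sigma)g''\bigl(y+\sigma(z-y)\bigr)\,d\sigma .
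\end{equation}

\begin{lemma}\label{lem:eta}
Each $g\in\{\eta,H_\eta,G_\eta\}$ satisfies $\abs{g(z)}\le Cz^2$ and
$\abs{g'(z)}\le C\abs z$. Moreover, for all $y,z,b\in\R$,
\begin{equation}\label{eq:key}
  H_\eta(z|y)+\tfrac12(z-y)^2+b\,G_\eta(z|y)
  \le\left(\tfrac32+\abs b\right)\eta(z|y).
\end{equation}
\end{lemma}

\begin{proof}
The functions $H_\eta$ and $G_\eta$ vanish for $z\ge0$. For $z<0$,
\begin{align*}
  H_\eta(z)&=\left(z-\tfrac12z^2\right)e^z-z-\tfrac12z^2,
  & H_\eta''(z)+1&=\left(\tfrac32-\tfrac12(z+1)^2\right)e^z,\\
  G_\eta(z)&=e^z-1-z, & G_\eta''(z)&=e^z .
\end{align*}
So each of the three functions is $C^1$, with $g(0)=g'(0)=0$ and $g''$
bounded. This proves the first claim. Furthermore,
$H_\eta''+1+bG_\eta''\le(\frac32+\abs b)\eta''$ on $\R\setminus\{0\}$, and
\eqref{eq:key} follows from \eqref{eq:taylor}.
\end{proof}

\section{The scheme and the main result}\label{sec:scheme}

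The scheme of \cite[Section 3]{CKR2} starts from
$u^0_{j+1/2}=u_0(x_{j+1/2})$. With $q^n_j:=\Dm u^n_{j+1/2}$, it reads
\begin{gather}
  \DT u^n_{j+1/2}+(u^n_{j+1/2})^+q^n_j+(u^n_{j+1/2})^-q^n_{j+1}
  +\Dp P^n_j=0,\label{eq:uscheme}\\
  P^n_j-\Dm\Dp P^n_j=F^n_j:=\bigl((u^n_{j+1/2})^+\bigr)^2
  +\bigl((u^n_{j-1/2})^-\bigr)^2+\tfrac12(q^n_j)^2 .\label{eq:Pscheme}
\end{gather}
Since $q^0_j$ is the mean of $u_0'$ over $I_j$, and
$\norm{u^0-u_0}_2\le\Dx\norm{u_0'}_2$, we have
\begin{equation}\label{eq:initial}
  \norm{u^0}_{h^1}\le(1+\Dx)M,\qquad
  (u^0,q^0)\to(u_0,u_0')\quad\text{in $L^2(\R)$ as $\Dx\to0$.}
\end{equation}
If $u^n\in\ell^2$, then $F^n\in\ell^1$, Lemma~\ref{lem:elliptic} provides
$P^n$, and $u^{n+1}\in\ell^2$. So the scheme is well defined.

The approximate solution $\udx$ is the continuous function on
$[0,T]\times\R$ that is bilinear on each cell $I^n\times I_j$ and
satisfies $\udx(t^n,x_{j+1/2})=u^n_{j+1/2}$. With $\operatorname{co}$
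denoting the convex hull, we have inside each cell
\begin{equation}\label{eq:hull}
\begin{aligned}
  \udx(t,x)&\in\operatorname{co}
    \{\tu(t+i\Dt,x-k\Dx): i,k\in\{0,1\}\},\\
  \px\udx(t,x)&\in\operatorname{co}\{\tq(t,x),\,\tq(t+\Dt,x)\},\\
  \pt\udx(t,x)&\in\operatorname{co}\{\DT\tu(t,x),\,\DT\tu(t,x-\Dx)\}.
\end{aligned}
\end{equation}

We use the solution concept of \cite{CKR2}.

\begin{definition}
A function $u\colon[0,T]\times\R\to\R$ is a dissipative weak solution of
\eqref{eq:CH}--\eqref{eq:data} if
\begin{enumerate}[label=\textup{(D.\arabic*)}]
\item\label{D1} $u$ is continuous and belongs to $L^\infty(0,T;H^1(\R))$;
\item\label{D2} $\norm{u(t)}_{H^1(\R)}\le\norm{u(s)}_{H^1(\R)}$ whenever
  $0\le s\le t\le T$;
\item\label{D3} \eqref{eq:system} holds in $\mathcal D'(\Pi)$;
\item\label{D4} $u(0,\cdot)=u_0$;
\item\label{D5} for some $K>0$ and every $t\in(0,T]$,
  $\px u(t,\cdot)\le 2/t+KM^2$ a.e.\ in $\R$.
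\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
Assume \eqref{eq:data}, and consider a sequence of meshes with $\Dx\to0$
and
\begin{equation}\label{eq:cfl}
  4M\Dt\le\Dx .
\end{equation}
Then a subsequence of $\{\udx\}$ converges strongly in $H^1(\Pi)$ to a
dissipative weak solution $u$ of \eqref{eq:CH}--\eqref{eq:data}. In
addition, $\px u\in L^p(\Pi)$ for $2\le p<3$.
\end{theorem}

Condition \eqref{eq:oldcfl} implies \eqref{eq:cfl} for small $\Dx$, so
this contains \cite[Theorem 3.1]{CKR2}. The proof consists of the lemmas
in Sections~\ref{sec:energy}--\ref{sec:strong}.

\section{Renormalized energy estimate}\label{sec:energy}

The a priori bounds are proved by induction on the time level. Up to and
including Lemma~\ref{lem:higher}, we fix $m\in\{1,\dots,N\}$ such that
\begin{equation}\label{eq:induction}
  \norm{u^n}_{h^1}^2\le2M^2\qquad\text{for }0\le n<m .
\end{equation}
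No constant will depend on $m$, and Lemma~\ref{lem:close} will show that
every $m$ qualifies.

Put $a^n=F^n-\frac12(q^n)^2-P^n$, the discrete counterpart of $u^2-P$.
Since $\norm{F^n}_1\le\norm{u^n}_{h^1}^2$, it follows from
\eqref{eq:sobolev}, Lemma~\ref{lem:elliptic}, and \eqref{eq:uscheme} that,
for $n<m$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
  \norm{u^n}_\infty\le M,\qquad \norm{P^n}_\infty\le M^2,\qquad
  \norm{a^n}_\infty\le3M^2,\\
  \norm{P^n}_{h^1}+\norm{a^n}_{h^1}+\norm{\DT u^n}_2\le C,\qquad
  \norm{q^n}_\infty^2\le\frac{\norm{q^n}_2^2}{\Dx}\le\frac{2M^2}{\Dx}.
\end{gathered}
\end{equation}

For any sequence $v$, a direct computation gives
\begin{equation}\label{eq:transport}
\begin{split}
  (\mathcal T^nv)_j&:=(u^n_{j-1/2})^+\Dm v_j+(u^n_{j+1/2})^-\Dp v_j\\
  &\phantom{:}=\Dm\left[(u^n_{j+1/2})^+v_j+(u^n_{j+1/2})^-v_{j+1}\right]
  -q^n_jv_j .
\end{split}
\end{equation}
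Apply $\Dm$ to \eqref{eq:uscheme}, and use \eqref{eq:transport} with
$v=q^n$ together with $\Dm\Dp P^n=-a^n-\frac12(q^n)^2$. The result is
$\DT q^n+\mathcal T^nq^n=f^n$, where $f^n:=a^n-\frac12(q^n)^2$. We write
this as
\begin{equation}\label{eq:split}
  q^{n+1}=\tfrac12S^nq^n+\tfrac12\left(q^n+2\Dt f^n\right),\qquad
  S^n:=I-2\Dt\,\mathcal T^n .
\end{equation}
Let $n<m$. By \eqref{eq:cfl} and \eqref{eq:bounds}, the coefficients of
$v_{j\pm1}$ in $(S^nv)_j$ lie in $[0,\frac12]$. Hence $(S^nv)_j$ is a
convex combination of $v_{j-1},v_j,v_{j+1}$. Also, by
\eqref{eq:transport}, $\int S^nv=\int(1+2\Dt\,q^n)v$ for $v\in\ell^1$.

\begin{lemma}\label{lem:discrete}
Set $r_m=\Dt\bigl(1+\iint_{\Pi_{t^m}}\tq^4\bigr)$. For every
$\beta\in\cB$,
\begin{equation}\label{eq:discrete}
  E_\beta[u^m,q^m]\le E_\beta[u^0,q^0]
  +\iint_{\Pi_{t^m}}\bigl(H_\beta(\tq)+\ta\,G_\beta(\tq)\bigr)+Cr_m .
\end{equation}
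\end{lemma}

\begin{proof}
Let $n<m$. From \eqref{eq:split}, Jensen's inequality, and $\beta''\le1$,
\[
  \beta(q^{n+1})\le\tfrac12S^n\beta(q^n)
  +\tfrac12\beta(q^n)+\Dt\,\beta'(q^n)f^n+\Dt^2(f^n)^2 .
\]
Integration gives
\[
  \int\beta(q^{n+1})\le\int\beta(q^n)
  +\Dt\int\bigl(H_\beta(q^n)+a^n\beta'(q^n)\bigr)+\Dt^2\norm{f^n}_2^2 .
\]
Next, multiply \eqref{eq:uscheme} by $u^n_{j+1/2}$ and sum over $j$.
Shifting the index in the third term and summing by parts in the fourth,
we find $\int u^n\DT u^n=-\int a^nq^n$. Therefore
\[
  \tfrac12\norm{u^{n+1}}_2^2=\tfrac12\norm{u^n}_2^2-\Dt\int a^nq^n
  +\tfrac12\Dt^2\norm{\DT u^n}_2^2 .
\]
Add the last two displays and sum over $n<m$. By \eqref{eq:bounds},
$\norm{f^n}_2^2+\norm{\DT u^n}_2^2\le C(1+\norm{q^n}_4^4)$, and
\eqref{eq:discrete} follows.
\end{proof}

\section{One-sided estimate}\label{sec:oleinik}

\begin{lemma}\label{lem:oleinik}
Let $L=\sqrt6\,M$. Then $\tq(t,x)\le2/t+L$ for $0<t\le t^m$ and $x\in\R$.
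\end{lemma}

\begin{proof}
Put $y_n=\max\{L,\sup_jq^n_j\}$ and $z_n=y_n-L\ge0$. It suffices to show
that $z_n\le2/t^{n+1}$ for $n\le m$.

Let $n<m$. By \eqref{eq:cfl} and \eqref{eq:bounds},
$\Dt\,y_n\le C\sqrt\Dx\le\frac12$. In particular $z_0\le2/t^1$. In
\eqref{eq:split} we have $S^nq^n\le y_n$ and $2a^n\le L^2$, and the map
$z\mapsto z-\Dt\,z^2$ is increasing on $(-\infty,y_n]$. Hence
\[
  q^{n+1}_j-L\le z_n-\tfrac{\Dt}2\left(y_n^2-L^2\right)
  \le z_n-\tfrac{\Dt}2z_n^2\le\frac{z_n}{1+\Dt\,z_n/2}.
\]
The last expression is nonnegative, so it bounds $z_{n+1}$. It is
increasing in $z_n$ and equals $2/t^{n+2}$ when $z_n=2/t^{n+1}$. The claim
follows by induction on $n$.
\end{proof}

\section{Higher integrability and total energy}\label{sec:higher}

\begin{lemma}\label{lem:higher}
For $2\le p<3$ we have $\iint_{\Pi_{t^m}}\abs{\tq}^p\le C(p,M,T)$.
Moreover, $r_m\le C\sqrt\Dx$.
\end{lemma}

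\begin{proof}
By \eqref{eq:bounds}, $\norm{q^n}_4^4\le C/\Dx$ for $n<m$, so
\eqref{eq:cfl} gives the crude bound $r_m\le C$. Take $\beta=\beta_{R/2}$
in \eqref{eq:discrete}. Using \eqref{eq:HR}, $E_\beta\ge0$, and
$\abs{G_\beta(z)}\le\abs z$, we get
\[
  \frac R8\iint_{\Pi_{t^m}}\tq^2\,\mathbf 1_{\{\tq<-R\}}
  \le M^2+\iint_{\Pi_{t^m}}\abs{\ta\tq}+Cr_m\le C .
\]
If $R\ge2L$, Lemma~\ref{lem:oleinik} shows that $\tq>R$ is possible only
for $t<4/R$. Since $\norm{\tq(t)}_2^2\le2M^2$ for $t<t^m$, we conclude that
\[
  \Phi(R):=\iint_{\Pi_{t^m}}\tq^2\,\mathbf 1_{\{\abs{\tq}>R\}}
  \le\frac{C}{1+R}\qquad\text{for all }R>0 .
\]
For $p>2$, Fubini's theorem gives
$\iint_{\Pi_{t^m}}\abs{\tq}^p=(p-2)\int_0^\infty R^{p-3}\Phi(R)\,dR$. This
is bounded when $p<3$. When $p=4$ it is at most $C/\sqrt\Dx$, because
$\Phi(R)=0$ for $R^2\ge2M^2/\Dx$. Thus $r_m\le C\sqrt\Dx$.
\end{proof}

\begin{lemma}\label{lem:close}
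Hypothesis \eqref{eq:induction} holds for every $m\le N$, and
\begin{equation}\label{eq:energy}
  \norm{u^n}_{h^1}^2\le M^2+C\sqrt\Dx\le2M^2,\qquad n=0,\dots,N .
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$, \eqref{eq:energy} follows from \eqref{eq:initial}. If it holds
for all $n<m$, then so does \eqref{eq:induction}. Now \eqref{eq:discrete}
with $\beta(z)=z^2/2$ and Lemma~\ref{lem:higher} give
$\norm{u^m}_{h^1}^2\le\norm{u^0}_{h^1}^2+C\sqrt\Dx$, with $C$ independent
of $m$. This is \eqref{eq:energy} for $n=m$.
\end{proof}

\section{Weak convergence results}\label{sec:basic}

\begin{lemma}\label{lem:compact}
There are a subsequence and functions $u$, $P$, $\mu$ with the following
properties, where $q:=\px u$ and $a:=u^2-P$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tu\to u$ locally uniformly on $[0,T]\times\R$. For every
  $t\in[0,T]$, $\tu(t)\weak u(t)$ and $\tq(t)\weak q(t)$ in $L^2(\R)$.
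\item $u$ satisfies \ref{D1}, \ref{D4}, and \ref{D5}, and is Lipschitz
  from $[0,T]$ to $L^2(\R)$. Also $\norm{u(t)}_{H^1(\R)}\le M$ for all
  $t$, and $q\in L^p(\Pi)$ for $2\le p<3$.
\item $(\tP,\ta)\weakstar(P,a)$ in $L^\infty(\Pi)$, and
  $(\tP,\Dp\tP)\weak(P,\px P)$ in $L^2(\Pi)$.
\item $0\le\mu\in L^1(\Pi)$, and
  $\iint_{\Pi_t}\mu\le\liminf\iint_{\Pi_t}(\tq-q)^2$ for every $t\le T$.
\item In $\mathcal D'(\Pi)$,
\begin{equation}\label{eq:relaxed}
  \pt u+uq+\px P=0,\qquad P-\pxx P=u^2+\tfrac12q^2+\tfrac12\mu .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hull}, \eqref{eq:bounds}, and \eqref{eq:energy}, we have
$\norm{\udx(t)}_{H^1(\R)}\le C$ and
$\norm{\udx(t)-\udx(s)}_2\le C\abs{t-s}$. Since
$\norm v_\infty^2\le\norm v_2\norm{v'}_2$ on $H^1(\R)$, the functions
$\udx$ are bounded in $C^{1/2}([0,T]\times\R)$. By the Arzel\`a-Ascoli
theorem, a subsequence converges locally uniformly to some $u$. So does
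$\tu$, which on each cell equals a corner value of $\udx$. As $\tu(t)$ and
$\tq(t)=\Dm\tu(t)$ are bounded in $L^2(\R)$, we obtain (i).

The bounds just stated, \eqref{eq:energy}, and those of
Lemmas~\ref{lem:oleinik} and \ref{lem:higher} are preserved under weak
limits. With \eqref{eq:initial} this gives (ii), where $K=\sqrt6/M$.

By \eqref{eq:bounds}, a further subsequence satisfies (iii). By
Lemma~\ref{lem:higher}, we may also assume that $(\tq-q)^2\weak\mu$ in
$L^{5/4}(\Pi)$. Testing with the indicator function of
$(0,t)\times(-R,R)$ and letting $R\to\infty$ gives (iv).

Finally, $\tq^2=(\tq-q)^2+2q\tq-q^2\to\mu+q^2$ in $\mathcal D'(\Pi)$. Each
of the other nonlinear terms in \eqref{eq:uscheme}--\eqref{eq:Pscheme} is
the product of a locally uniformly convergent factor and a factor
converging weakly in $L^2(\Pi)$. Passing to the limit yields (v).
\end{proof}

From now on all limits are taken along this subsequence. The next lemma is
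the counterpart of Lemma~\ref{lem:discrete} for the limit.

\begin{lemma}\label{lem:limit}
Let $\beta\in\cB$ have a derivative that is bounded from below. For all
$0<s<t\le T$,
\begin{equation}\label{eq:limit}
  E_\beta[u(t),q(t)]-E_\beta[u(s),q(s)]
  =\int_s^t\!\!\int\Bigl(H_\beta(q)+aG_\beta(q)
  +\tfrac12\beta'(q)\mu\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:relaxed}, $\pt q+\px(uq)=g:=a+\frac12q^2+\frac12\mu$. Let a
subscript $\eps$ denote convolution in $x$ with $\eps^{-1}\rho(x/\eps)$,
where $\rho\ge0$ is a smooth, compactly supported function of unit mass.
Then $q_\eps$ is Lipschitz from $[0,T]$ to $L^2(\R)$, and
$\pt q_\eps+u\px q_\eps=g_\eps+c^\eps$, where
\[
  c^\eps:=u\px q_\eps-\px(uq)_\eps
  =\int\frac{u(t,x)-u(t,x-\eps y)}{\eps}\,q(t,x-\eps y)\,\rho'(y)\,dy .
\]
As $\eps\to0$, the first two factors of the integrand tend to $yq$ and $q$
in $L^2(\Pi)$, uniformly for bounded $y$. Since $\int y\rho'(y)\,dy=-1$,
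we get $c^\eps\to-q^2$ in $L^1(\Pi)$.

Multiplying the equation for $q_\eps$ by $\beta'(q_\eps)$ and integrating
by parts, we find
\[
  \int\beta(q_\eps)\,\Big|_s^t
  =\int_s^t\!\!\int\Bigl(q\,\beta(q_\eps)
  +\beta'(q_\eps)(g_\eps+c^\eps)\Bigr).
\]
On $[s,t]\times\R$, both $q$ and $q_\eps$ take values in
$(-\infty,2/s+L]$, where $\beta'$ is bounded. On this strip, therefore,
$\beta(q_\eps)\to\beta(q)$ in $L^2$, and $\beta'(q_\eps)\to\beta'(q)$ both
in $L^2$ and weakly-$\star$ in $L^\infty$. Moreover $a_\eps\to a$ in
$L^2$, and $g_\eps+c^\eps-a_\eps\to\frac12(\mu-q^2)$ in $L^1$. At every
fixed time, $q_\eps\to q$ in $L^2(\R)$. Hence
\[
  \int\beta(q)\,\Big|_s^t
  =\int_s^t\!\!\int\Bigl(H_\beta(q)+a\beta'(q)
  +\tfrac12\beta'(q)\mu\Bigr).
\]
Multiplying the first equation in \eqref{eq:relaxed} by $u$ gives
$\frac12\int u^2\,\big|_s^t=-\int_s^t\!\int aq$. The sum of the two
identities is \eqref{eq:limit}.
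\end{proof}

\section{Strong convergence results}\label{sec:strong}

We come to the main step of the proof.

\begin{lemma}\label{lem:strong}
We have $\tu\to u$ and $\tq\to q$ in $L^2(\Pi)$. Consequently $\mu=0$, and
$u$ satisfies \ref{D3}.
\end{lemma}

\begin{proof}
Write $E,H,G$ for $E_\eta,H_\eta,G_\eta$, and define the relative energy
\[
  \cR_\Dx(t)=\int\Bigl(\tfrac12(\tu-u)^2+\eta(\tq|q)\Bigr)(t,x)\,dx .
\]
Clearly $0\le\cR_\Dx\le C$. Fix $t\in(0,T)$. Below, $o(1)$ denotes
quantities that tend to zero with $\Dx$ for this $t$.

Apply \eqref{eq:discrete} with $\beta=\eta$ and the index $m$ for which
$t\in I^m$. By Lemma~\ref{lem:eta} the integrand is bounded in
$L^\infty(0,T;L^1(\R))$, so replacing $t^m$ by $t$ costs at most $C\Dt$.
In view of \eqref{eq:initial} and $r_m\le C\sqrt\Dx$,
\begin{equation}\label{eq:upper}
  E[\tu(t),\tq(t)]\le E[u_0,u_0']
  +\iint_{\Pi_t}\bigl(H(\tq)+\ta\,G(\tq)\bigr)+o(1).
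\end{equation}

Next take $\beta=\eta$ in \eqref{eq:limit}, use $\eta'(q)\mu\ge-\mu$, and
let $s\to0$. We have $u(s)\weak u_0$ in $H^1(\R)$, so
$\liminf_{s\to0}E[u(s),q(s)]\ge E[u_0,u_0']$ by convexity. Thus
\begin{equation}\label{eq:lower}
\begin{split}
  E[u(t),q(t)]&\ge E[u_0,u_0']
  +\iint_{\Pi_t}\bigl(H(q)+aG(q)-\tfrac12\mu\bigr)\\
  &\ge E[u_0,u_0']
  +\iint_{\Pi_t}\bigl(H(q)+\ta\,G(q)-\tfrac12(\tq-q)^2\bigr)-o(1).
\end{split}
\end{equation}
The second line uses $G(q)\in L^1(\Pi)$ and parts (iii) and (iv) of
Lemma~\ref{lem:compact}.

We subtract \eqref{eq:lower} from \eqref{eq:upper}, and expand each
difference into a linear term and a remainder as in \eqref{eq:taylor}. The
linear terms are
\[
  \int u(\tu-u),\quad\int\eta'(q)(\tq-q),\quad
  \int H'(q)(\tq-q),\quad\int\ta\,G'(q)(\tq-q).
\]
They are bounded by $C$, and we claim that they tend to zero at each fixed
time $\tau\in(0,T)$. For the first three this is
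Lemma~\ref{lem:compact}(i), since $u$, $\eta'(q)$, and $H'(q)$ belong to
$L^2(\R)$. For the fourth, \eqref{eq:sobolev} and \eqref{eq:bounds} show
that every subsequence of $\ta(\tau)$ has a further subsequence that
converges boundedly and locally uniformly. Along it,
$\ta(\tau)G'(q(\tau))$ converges strongly in $L^2(\R)$, while
$\tq(\tau)-q(\tau)\weak0$. This proves the claim. By dominated
convergence, the time integrals of the linear terms tend to zero as well.
What remains is
\begin{align*}
  \cR_\Dx(t)&\le\iint_{\Pi_t}\Bigl(H(\tq|q)+\tfrac12(\tq-q)^2
  +\ta\,G(\tq|q)\Bigr)+o(1)\\
  &\le\left(\tfrac32+3M^2\right)\int_0^t\cR_\Dx(\tau)\,d\tau+o(1),
\end{align*}
where the second inequality is \eqref{eq:key}. By Fatou's lemma, the
bounded function $\cR=\limsup_{\Dx\to0}\cR_\Dx$ satisfies
$\cR(t)\le C\int_0^t\cR(\tau)\,d\tau$. Gronwall's inequality gives
$\cR=0$, and so $\int_0^T\cR_\Dx\,dt\to0$. In particular $\tu\to u$ in
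$L^2(\Pi)$.

For $R>0$, distinguishing whether or not $\max\{\abs y,\abs z\}\le R$, we
see that
\[
  (z-y)^2\le2e^R\eta(z|y)+4R^{-1/2}\bigl(\abs z^{5/2}+\abs y^{5/2}\bigr).
\]
By Lemma~\ref{lem:higher}, it follows that
$\limsup\iint_\Pi(\tq-q)^2\le CR^{-1/2}$ for every $R$. Hence $\tq\to q$
in $L^2(\Pi)$. Then $\mu=0$ by Lemma~\ref{lem:compact}(iv), and
\eqref{eq:relaxed} becomes \eqref{eq:system}.
\end{proof}

It remains to verify \ref{D2} and to return from the step functions to
$\udx$.

\begin{lemma}\label{lem:monotone}
The limit $u$ satisfies \ref{D2}.
\end{lemma}

\begin{proof}
The case $s=0$ is contained in Lemma~\ref{lem:compact}(ii). For $0<s<t$,
\eqref{eq:limit} with $\mu=0$ and \eqref{eq:HR} give
\[
  E_{\beta_R}[u(t),q(t)]\le E_{\beta_R}[u(s),q(s)]
  +\iint_\Pi\abs{aq}\,\mathbf 1_{\{q<-R\}} .
\]
As $R\to\infty$, $\beta_R(z)$ increases to $z^2/2$, and the last term
tends to zero because $aq\in L^1(\Pi)$.
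\end{proof}

\begin{lemma}\label{lem:H1}
We have $\udx\to u$ in $H^1(\Pi)$.
\end{lemma}

\begin{proof}
Translations by vanishing amounts preserve convergence in $L^2$. Hence
Lemma~\ref{lem:strong} gives $\tF\to F:=u^2+\frac12q^2$ in $L^1(\Pi)$. By
Lemmas~\ref{lem:elliptic} and \ref{lem:compact}(iii),
\[
  \iint_\Pi\bigl(\tP^2+(\Dp\tP)^2\bigr)=\iint_\Pi\tP\tF
  \longrightarrow\iint_\Pi PF=\iint_\Pi\bigl(P^2+(\px P)^2\bigr).
\]
The last equality comes from testing $P-\pxx P=F$ with $P(t)\in H^1(\R)$
for a.e.\ $t$. So the weak convergence of $(\tP,\Dp\tP)$ in $L^2(\Pi)$ is
strong. Since $\tu^\pm\to u^\pm$ pointwise and boundedly,
\eqref{eq:uscheme} now shows that $\DT\tu\to-uq-\px P=\pt u$ in
$L^2(\Pi)$.

It follows that all the functions on the right of the three lines of
\eqref{eq:hull} converge in $L^2(\Pi)$, to $u$, $\px u$, and $\pt u$
respectively. (For the translates in time, the strip $T-\Dt<t<T$
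contributes at most $C\Dt$ to the squared error, by \eqref{eq:energy}.)
The same is then true of their convex combinations $\udx$, $\px\udx$, and
$\pt\udx$.
\end{proof}

Lemmas~\ref{lem:compact}(ii), \ref{lem:strong}, \ref{lem:monotone}, and
\ref{lem:H1} together prove Theorem~\ref{th:main}.

\end{document}
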